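\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bY}{\mathbf{Y}}
\DeclareMathOperator{\hgt}{ht}

\title[Reciprocal complements and degree functions]{The reciprocal complement of a polynomial ring by way of degree functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be the ring generated by the reciprocals of the nonzero polynomials in $n\geq 2$ variables over a field. Epstein, Guerrieri and Loper proved that $R$ is a local atomic G-domain of dimension $n$, that it has infinitely many primes of every intermediate height, and that it is not Noetherian, integrally closed, or factorial. We give a short proof, uniform in the field and in $n$, from one lemma on prime ideals and three kinds of degree function. The same arguments answer two of their questions.
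\end{abstract}

\maketitle

\section{Introduction}

The \emph{reciprocal complement} $R(T)$ of an integral domain $T$ is the ring of all finite sums $\frac1{f_1}+\cdots+\frac1{f_t}$ with $0\neq f_i\in T$. When $T$ is a polynomial ring over a field $K$, how much of this ring can be understood by counting degrees?

The construction is due to Epstein \cite{Ep}, and grew out of the work of Guerrieri, Loper and Oman \cite{GLO} on Egyptian fractions in integral domains. In one variable the degree tells the whole story, since $R(K[X])$ is the ring of rational functions of degree at most zero \cite{Ep}. In several variables the ring is far less familiar, as Epstein, Guerrieri and Loper discovered \cite{EGL}. We show here that their theorem can nevertheless be proved by counting degrees.

\begin{mainthm}[\cite{EGL}]
Let $K$ be any field, $n\geq 2$, and $R=R(K[X_1,\ldots,X_n])$. Then:
\begin{itemize}
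\item $R$ is local and atomic (see Theorem~\ref{thm:local}).
\item $R$ is a G-domain (see Proposition~\ref{pr:G}).
\item $R$ has Krull dimension $n$ (see Theorem~\ref{thm:dim}).
\item $R$ has infinitely many primes of each height $1,\ldots,n-1$ (see Theorem~\ref{thm:many}).
\item $R$ is neither Noetherian nor coherent (see Theorem~\ref{thm:coh}).
\item $R$ is neither integrally closed nor factorial (see Theorem~\ref{thm:normal}).
\end{itemize}
\end{mainthm}

The other statements listed in the introduction of \cite{EGL} concern arbitrary domains, localizations, and the case $n=2$. They are proved here as well (see Lemmas~\ref{lem:key} and~\ref{lem:dvr}, Theorem~\ref{thm:genlocal}, and Section~\ref{sec:two}). Section~\ref{sec:questions} answers Questions 1(a) and 2 of \cite{EGL}.

The proof in \cite{EGL} obtains locality by recursively inverting sums of reciprocals. For non-coherence and non-normality it adjoins roots of unity and roots of the variables, builds valuations on the larger field, and analyzes their values on reciprocals by an induction. Primes of higher height come from another induction, through trivial extensions and pullbacks of valuation rings. The survey \cite{EG1} refers to \cite{EGL} for these results. Guerrieri \cite{Gu} has since developed the prime ideal theory of $R(T)$, taking locality as given, and Spirito \cite{Sp2} has found a geometric proof of non-normality for $n=2$ and $K$ infinite.

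Our argument needs no field extension, no geometry and no induction on $n$. A degree function determines a prime of $R$, and Lemma~\ref{lem:key} lists the elements of that prime. Total degree gives locality and atomicity. Partial degrees, taken after a change of variables, give the dimension, the infinite families of primes, and non-coherence. A degree function that omits the value $1$ gives non-normality. Beyond textbook facts on localization and valuations, the Main Theorem uses only that the dimension of an affine domain is its transcendence degree \cite[Theorem 5.6]{Mat}.

Several ingredients come from earlier work. Lemma~\ref{lem:key} is a form of \cite[Lemma 2.6 and Proposition 2.8]{EGL} and \cite[Proposition 2.7(3)]{Gu}; the change is to prove it first and deduce locality from it. The arguments for atomicity and the G-domain property are essentially those of \cite{EGL}. Partial degrees in linear coordinates appear in \cite[Construction 2.5]{EG2}, and our nonlinear coordinates are those of Nagata's proof of Noether normalization. The idea of detecting non-normality through a missing value of a valuation attached to $Y^p-X^q$ is from \cite[Theorem 5.8]{EGL}. Working over $K(f)$ for such a polynomial $f$ is done in \cite[Example 3.3]{Gu} and, systematically, in \cite{Sp2}; the link with Weierstrass semigroups is in \cite{Sp1}. Here both the valuation and its missing value are read off from a monomial basis.

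\section{General properties}

In this section $T$ is any integral domain, and a \emph{reciprocal} is an element $1/f$ with $0\neq f\in T$. We describe the primes of $R(T)$, show that $R(T)$ is local, and attach a prime to each degree function.

\begin{lemma}\label{lem:key}
Let $\p$ be a prime ideal of $R(T)$, and let $\alpha=\frac1{f_1}+\cdots+\frac1{f_t}\in\p$. Then the terms that are not in $\p$ add up to zero. In particular, every element of $\p$ is a sum of reciprocals that lie in $\p$.
\end{lemma}

\begin{proof}
After subtracting the terms that lie in $\p$, we may assume that none does. Put $g=f_1\cdots f_t$. Then $1/g\notin\p$ and $g\alpha\in T$. If $\alpha$ were nonzero, we would get $\frac1g=\alpha\cdot\frac1{g\alpha}\in\p$.
\end{proof}

The next result is not needed for the Main Theorem, but it is used in Section~\ref{sec:two}.

\begin{thm}\label{thm:genlocal}
The ring $R(T)$ is local. Its maximal ideal is generated by the reciprocals $1/f$ with $f\in T\setminus R(T)$.
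\end{thm}

\begin{proof}
Let $\m$ be any maximal ideal, and suppose $1/f\notin\m$. Then $1-\frac1f\sum_i\frac1{g_i}\in\m$ for some nonzero $g_i\in T$. Since $1\notin\m$, Lemma~\ref{lem:key} gives $1=\sum_{i\in J}\frac1{fg_i}$ for some set $J$ of indices. Thus $f=\sum_{i\in J}\frac1{g_i}\in R(T)$. Conversely, if $f\in R(T)$, then $1/f$ is a unit. So the reciprocals in $\m$ are exactly those in the statement, and they generate $\m$ by Lemma~\ref{lem:key}.
\end{proof}

\begin{defn}
A \emph{degree function} on $T$ is a map $\delta\colon T\setminus\{0\}\to\N_0$ such that, with $\delta(0)=-\infty$,
\[
\delta(fg)=\delta(f)+\delta(g)\quad\text{and}\quad\delta(f+g)\leq\max\{\delta(f),\delta(g)\}.
\]
Extend $\delta$ to the fraction field by $\delta(f/g)=\delta(f)-\delta(g)$, so that $-\delta$ is a valuation. Since $\delta\leq0$ on reciprocals, $\delta\leq 0$ on all of $R(T)$. Hence
\[
\p_\delta:=\{\alpha\in R(T)\mid\delta(\alpha)<0\}
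\]
is a prime ideal, the \emph{center} of $\delta$.
\end{defn}

Applied to this prime, Lemma~\ref{lem:key} reads as follows.

\begin{lemma}\label{lem:center}
The elements of $\p_\delta$ are the finite sums of reciprocals $1/f$ with $\delta(f)>0$. In particular, if every positive value of $\delta$ on $T$ is at least $m$, then $\delta\leq-m$ on $\p_\delta$.\qed
\end{lemma}

\section{First properties of the polynomial case}

We now turn to polynomial rings, and collect what follows from the total degree.

\begin{nota}
From here on, $K$ is a field, $n\geq2$, $D=K[X_1,\ldots,X_n]$, $F=K(X_1,\ldots,X_n)$, and $R=R(D)$. Note that $K\subseteq R$. We write $\deg$ for total degree and $\m$ for its center, which by Lemma~\ref{lem:center} consists of the sums of reciprocals of nonconstant polynomials.
\end{nota}

\begin{thm}\label{thm:local}
The ring $R$ is local with maximal ideal $\m$, and it is atomic.
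\end{thm}

\begin{proof}
Nonzero constants are units, so by Lemma~\ref{lem:key} every prime is generated by reciprocals of nonconstant polynomials. Hence every prime lies in $\m$.

Thus every nonunit has degree at most $-1$, and a nonzero nonunit $\alpha$ is not a product of more than $-\deg\alpha$ nonunits. In a longest such product, all the factors are irreducible.
\end{proof}

Recall that a domain is a \emph{G-domain} if its fraction field is finitely generated as an algebra over it.

\begin{prop}\label{pr:G}
We have $R[X_1\cdots X_n]=F$, so $R$ is a G-domain.
\end{prop}

\begin{proof}
Put $g=X_1\cdots X_n$. The ring $R[g]$ contains each $X_i=g\cdot\frac1{g/X_i}$. It therefore contains $D$, along with the reciprocals of all nonzero elements of $D$.
\end{proof}

\section{Dimension and the supply of prime ideals}

In this section we show that every choice of variables gives a chain of primes of length $n$. Varying the choice then gives infinitely many primes of each intermediate height.

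\begin{nota}
Let $\bY=(Y_1,\ldots,Y_n)$ be polynomials with $D=K[Y_1,\ldots,Y_n]$. For $0\leq i\leq n$, let $\p_i(\bY)$ be the center of the total degree in $Y_1,\ldots,Y_i$, the other $Y_j$ being treated as constants.
\end{nota}

\begin{thm}\label{thm:dim}
We have $\dim R=n$, and $\hgt\p_i(\bY)=i$ for all $i$ and $\bY$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:center}, $\p_i(\bY)$ is generated by the reciprocals of the polynomials that involve at least one of $Y_1,\ldots,Y_i$. Hence
\[
0=\p_0(\bY)\subsetneq\p_1(\bY)\subsetneq\cdots\subsetneq\p_n(\bY)=\m,
\]
where the $i$th inclusion is strict because of the element $1/Y_i$. Both claims follow if $R$ has no longer chain.

Given primes $\q_0\subsetneq\cdots\subsetneq\q_\ell$ of $R$, choose $\alpha_j\in\q_j\setminus\q_{j-1}$. The chain remains strict when contracted to $K[\alpha_1,\ldots,\alpha_\ell]\subseteq F$. This affine domain has transcendence degree at most $n$, so $\ell\leq n$.
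\end{proof}

\begin{nota}
For an integer $q\geq2$, write $\p_{i,q}$ for $\p_i(\bY)$, where
\[
Y_1=X_1\quad\text{and}\quad Y_j=X_j-X_1^{q^{j-1}}\quad(2\leq j\leq n).
\]
\end{nota}

\begin{lemma}\label{lem:large}
Each finitely generated proper ideal of $R$ lies in $\p_{1,q}$ for all sufficiently large $q$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:local}, it is enough to treat the ideal generated by $1/f$, with $f$ nonconstant. Let $q>\deg f$. Setting $Y_2=\cdots=Y_n=0$ turns $f$ into $f(Y_1,Y_1^q,\ldots,Y_1^{q^{n-1}})$. By uniqueness of base $q$ expansions, distinct monomials of $f$ become distinct powers of $Y_1$, so the result is nonconstant. Hence $f$ involves $Y_1$; that is, $1/f\in\p_{1,q}$.
\end{proof}

\begin{thm}\label{thm:many}
For $1\leq i\leq n-1$, the ring $R$ has infinitely many primes of height $i$.
\end{thm}

\begin{proof}
Otherwise a single prime of height $i$ would equal $\p_{i,q}$ for infinitely many $q$. Since $\p_{1,q}\subseteq\p_{i,q}$, Lemma~\ref{lem:large} shows that this prime would contain every element of $\m$. But $\hgt\m=n$.
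\end{proof}

\section{Failure of coherence and of normality}

Lemma~\ref{lem:large} already shows that $\m$ is not finitely generated, so $R$ is not Noetherian. In this section we sharpen this to non-coherence, and then exhibit an integral element outside $R$.

\begin{lemma}\label{lem:dvr}
For any $\bY$, the localization of $R$ at $\p=\p_1(\bY)$ is a DVR.
\end{lemma}

\begin{proof}
Let $L=K(Y_2,\ldots,Y_n)$, and let $V=L[Y_1^{-1}]_{(Y_1^{-1})}$ be the DVR of rational functions of degree at most zero in $Y_1$. Then $R_\p\subseteq V$ by the definition of $\p$. For $0\neq g\in K[Y_2,\ldots,Y_n]$ we have $1/g\in R\setminus\p$, so $L\subseteq R_\p$. Since $Y_1^{-1}\in\p$, every element of $L[Y_1^{-1}]$ with nonzero constant term is a unit of $R_\p$. Thus $V\subseteq R_\p$.
\end{proof}

\begin{thm}\label{thm:coh}
Let $a_1,\ldots,a_s$ be nonzero elements of $R$. If the ideal $I=a_1R\cap\cdots\cap a_sR$ is finitely generated, then $I=a_jR$ for some $j$.

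In particular, $\frac1{X_1}R\cap\frac1{X_2}R$ is not finitely generated. Hence $R$ is neither coherent nor Noetherian.
\end{thm}

\begin{proof}
Suppose $I$ is finitely generated and differs from each $a_jR$. Then the $a_j^{-1}I$ are finitely generated proper ideals, so by Lemma~\ref{lem:large} they all lie in one prime $\p=\p_{1,q}$. As $R_\p$ is a DVR, $IR_\p=\bigcap_ja_jR_\p$ equals one of the $a_jR_\p$. This contradicts $a_j^{-1}I\subseteq\p$.

Neither $X_1/X_2$ nor $X_2/X_1$ is in $R$, since each has positive degree in one variable. So $\frac1{X_1}R$ and $\frac1{X_2}R$ are incomparable, and their intersection is not finitely generated. It is isomorphic to the module of relations on $\frac1{X_1},\frac1{X_2}$, so $R$ is not coherent.
\end{proof}

Write $X=X_1$ and $Y=X_2$. The Main Theorem needs only the case $m=2$ of the next lemma, where the weights in the proof are $0,2,3,4,\ldots$.

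\begin{lemma}\label{lem:gap}
Let $m\geq2$ and $f=Y^m-X^{m+1}$. There is a degree function $\delta$ on $D$ with $\delta(f)=0$, $\delta(X)=m$ and $\delta(Y)=m+1$, all of whose positive values on $D$ are at least $m$.
\end{lemma}

\begin{proof}
Put $B=K[f,X_3,\ldots,X_n]$. Then $K[X,Y^m,X_3,\ldots,X_n]=B[X]$ is a polynomial ring in $X$ over $B$, and $D$ is free over it on $1,Y,\ldots,Y^{m-1}$. So the monomials $X^iY^j$ with $i\geq0$ and $0\leq j<m$ form a $B$-basis of $D$. Give $X^iY^j$ the weight $mi+(m+1)j$. The positive weights are at least $m$. Different basis elements have different weights, because the weight is congruent to $j$ modulo $m$.

For $0\neq g\in D$, let $\delta(g)$ be the largest weight of a basis element occurring in $g$. The inequality for sums is clear. Since $Y^m=X^{m+1}+f$, the product of the basis elements of weights $d$ and $e$ is the basis element of weight $d+e$, plus possibly $f$ times one of smaller weight. As $B$ is a domain, it follows that $\delta(gh)=\delta(g)+\delta(h)$.
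\end{proof}

\begin{thm}\label{thm:normal}
The ring $R$ is not integrally closed, and hence is not factorial.
\end{thm}

\begin{proof}
Let $f=Y^2-X^3$ and $\beta=\frac X{fY}$. Then
\[
\beta^2=\frac{Y^2-f}{Xf^2Y^2}=\frac1{Xf^2}-\frac1{XfY^2}\in R.
\]
For the degree function of Lemma~\ref{lem:gap} with $m=2$, we have $\delta(\beta)=2-3=-1$. By Lemma~\ref{lem:center}, an element of $R$ of negative degree has degree at most $-2$. So $\beta\notin R$.
\end{proof}

This completes the proof of the Main Theorem.

\section{Localizations and the case of two variables}\label{sec:two}

In this section we prove the remaining statements from the introduction of \cite{EGL}. The first is a variant of \cite[Corollary 2.13]{Gu}.

\begin{prop}\label{pr:loc}
Let $T$ be a domain, $\p$ a prime of $R(T)$, and $S$ the multiplicative set of nonzero $s\in T$ with $1/s\notin\p$. Then $R(T)_\p=R(S^{-1}T)$.

In particular, for $0\leq j\leq n$, the localization of $R$ at $\p_j(X_1,\ldots,X_n)$ is $R(L[X_1,\ldots,X_j])$, where $L=K(X_{j+1},\ldots,X_n)$.
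\end{prop}

\begin{proof}
The ring $A=R(S^{-1}T)$ consists of the sums of fractions $s/f$ with $s\in S$ and $0\neq f\in T$. So $R(T)\subseteq A\subseteq R(T)_\p$. By Theorem~\ref{thm:genlocal}, $A$ is local. Its maximal ideal contracts to a prime $\q$ of $R(T)$ that contains no $1/s$ with $s\in S$, so $\q\subseteq\p$ by Lemma~\ref{lem:key}. Hence every element of $R(T)\setminus\p$ is a unit of $A$, and $A=R(T)_\p$. In the special case, $S=K[X_{j+1},\ldots,X_n]\setminus\{0\}$.
\end{proof}

For the next result we use the Krull--Akizuki theorem: every ring between a one-dimensional Noetherian domain and its fraction field is Noetherian \cite[Theorem 11.7]{Mat}. The argument for (2) is Guerrieri's \cite[Corollary 2.8]{Gu}.

\begin{thm}
Suppose $n=2$.
\begin{enumerate}
\item If $\p$ is a height one prime of $R$, then $R_\p$ is Noetherian.
\item Each finitely generated proper ideal of $R$ lies in all but finitely many primes.
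\end{enumerate}
\end{thm}

\begin{proof}
(1) Since $\p\neq\m$, there is a nonconstant $f\in D$ with $1/f\notin\p$. Then $R_\p$ contains $K[f]$ and the reciprocals of its nonzero elements, so it contains the field $k=K(f)$. It is therefore an overring of $k[X^{-1},Y^{-1}]$. This affine $k$-domain has dimension one, because its fraction field $F$ has transcendence degree one over $k$. Now apply Krull--Akizuki.

(2) It is enough to treat the ideal generated by $1/f$, with $f$ nonconstant. The primes that do not contain $1/f$ correspond to the primes of $R[f]=R(D[1/f])$. This ring is local by Theorem~\ref{thm:genlocal}, and it has dimension at most one because $1/f\in\m$. So it has at most two primes.
\end{proof}

\section{Questions}\label{sec:questions}

We close with two questions posed in \cite{EGL}, for which we know of no earlier answers.

\begin{question}[{\cite[Question 2]{EGL}}]
Is $R$ a strong B\'ezout intersection domain in the sense of \cite{GL}?
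\end{question}

The condition is that no finite intersection of two or more pairwise incomparable principal ideals is finitely generated. By Theorem~\ref{thm:coh}, the answer is yes for every $n\geq2$.

\begin{question}[{\cite[Question 1(a)]{EGL}}]
Does the integral closure of $R$ require infinitely many generators over $R$?
\end{question}

The answer is again yes, as one sees by letting $m$ grow in Lemma~\ref{lem:gap}.

\begin{prop}
The integral closure $R'$ of $R$ in $F$ is not a finitely generated $R$-algebra.
\end{prop}

\begin{proof}
Otherwise $R'$ is generated as an $R$-module by some number $s\geq1$ of elements. Take $m>s$, let $f$ and $\delta$ be as in Lemma~\ref{lem:gap}, and put $\p=\p_\delta$ and $\beta=\frac X{fY}$. Then $\delta(\beta)=-1$, and $\beta\in R'$ because
\[
\beta^m=\frac1{Xf^m}-\frac1{Xf^{m-1}Y^m}\in R.
\]
The vector space $R'_\p/\p R'_\p$ has dimension less than $m$ over the residue field of $\p$. So there are $r_0,\ldots,r_{m-1}\in R$, not all in $\p$, with $\gamma=\sum_jr_j\beta^j\in\p R'_\p$.

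The valuation ring of $-\delta$ is integrally closed and contains $R_\p$, so $\delta\leq0$ on $R'_\p$. Hence $\delta(\gamma)\leq-m$ by Lemma~\ref{lem:center}. On the other hand, $\delta(r_j\beta^j)$ equals $-j$ if $r_j\notin\p$, and is at most $-m$ if $r_j\in\p$. The largest of these degrees exceeds $-m$ and occurs only once. Thus $\delta(\gamma)>-m$, a contradiction.
\end{proof}

The other parts of \cite[Question 1]{EGL}, which ask whether $R'$ is local and whether it is completely integrally closed, are not addressed here.

\begin{thebibliography}{EGL}

\bibitem[Ep]{Ep}
N.~Epstein, \emph{The unit fractions from a Euclidean domain generate a DVR}, Ric. Mat.

\bibitem[EG1]{EG1}
N.~Epstein and L.~Guerrieri, \emph{An introduction to reciprocal complements of integral domains}, arXiv:2512.20801.

\bibitem[EG2]{EG2}
N.~Epstein and L.~Guerrieri, \emph{The homogeneous and linear reciprocal complements of $K[x,y]$}, arXiv:2612.09878.

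\bibitem[EGL]{EGL}
N.~Epstein, L.~Guerrieri, and K.~A. Loper, \emph{The reciprocal complement of a polynomial ring in several variables over a field}, Pacific J. Math. \textbf{338} (2025), no.~2, 267--293; arXiv:2407.15637.

\bibitem[Gu]{Gu}
L.~Guerrieri, \emph{The reciprocal complements of classes of integral domains}, arXiv:2411.00616.

\bibitem[GL]{GL}
L.~Guerrieri and K.~A. Loper, \emph{On the integral domains characterized by a Bezout property on intersections of principal ideals}, arXiv:2002.00950.

\bibitem[GLO]{GLO}
L.~Guerrieri, K.~A. Loper, and G.~Oman, \emph{From ancient Egyptian fractions to modern algebra}, J. Algebra Appl.

\bibitem[Mat]{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Studies in Advanced Mathematics, vol.~8, Cambridge University Press, 1986.

\bibitem[Sp1]{Sp1}
D.~Spirito, \emph{The reciprocal complement of a curve}, arXiv:2501.10094.

\bibitem[Sp2]{Sp2}
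D.~Spirito, \emph{The reciprocal complement of a surface}, arXiv:2604.19253.

\end{thebibliography}

\end{document}
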